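# Lindenmayer systems versus regular languages: equivalence, 0L-ness and regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three decision problems that compare 0L systems with finite automata. It is decidable whether a given 0L system generates a given regular language. It is decidable whether a given regular language is generated by some 0L system. It is undecidable whether a given 0L system generates a regular language. Both algorithms allow erasing rules and several tables, and with tables the first problem is EXPSPACE-complete. The algorithms extend the fixed-point test that Berstel, Boasson and Fagnot gave for splicing systems.

## 1. Introduction

A *T0L system* consists of an alphabet $\Sigma$, an axiom $w\in\Sigma^*$, and finitely many *tables*. A table $\sigma$ assigns to each letter $a$ a finite nonempty set $\sigma(a)\subseteq\Sigma^*$. In one step, a table $\sigma$ is chosen and every occurrence of every letter $a$ is replaced, independently, by a word of $\sigma(a)$. The language of the system consists of all words derivable from $w$. There are no nonterminals.

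A *0L system* has one table. A system is *propagating* if no $\sigma(a)$ contains the empty word $\varepsilon$. It is *deterministic* (D0L, DT0L) if every $\sigma(a)$ is a singleton.

The comparison of these systems with the Chomsky hierarchy goes back to Salomaa [20, 21]; see [13, 17] for background. For regular languages there are three basic problems.

- **Equivalence.** Does a given 0L system generate a given regular language?
- **0L-ness.** Is a given regular language generated by some 0L system?
- **Regularity.** Is the language of a given 0L system regular?

### Previous results

To my knowledge, all three problems have remained open in general. The best results I know concern subclasses.

- *One-letter alphabets.* Regularity and 0L-ness are decidable (Herman, Lee, van Leeuwen and Rozenberg [11]; Salomaa [20]).
- *D0L systems.* The three problems are decidable, even with context-free languages in place of regular ones (Salomaa [21]; Linna [15]).
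- *DT0L systems.* Honkala [12] proved that equivalence with a context-free language is decidable for everywhere growing DT0L systems, and undecidable for propagating ones.
- *Sentential forms.* Sets of sentential forms of context-free grammars are generated by 0L systems with $a\in\sigma(a)$ for all $a$. Harju and Penttonen [10] studied their decision problems. Bucher and Hagauer [6] showed that it is decidable whether a regular language is pure context-free, that is, generated by such a table from finitely many axioms. Regularity was studied for minimal linear grammars by Linna [16], and Bucher gave regularity tests for two-symbol DOS systems [4] and dual bordered OS systems [5].

Equivalence of two propagating 0L systems is undecidable [19].

### New results

Regular languages are given by nondeterministic finite automata (NFAs).

**Theorem A.** It is decidable in exponential space whether a T0L system generates a given regular language. This remains true if the axiom is replaced by a regular set and the sets $\sigma(a)$ are arbitrary regular languages. The problem is EXPSPACE-hard already for propagating DT0L systems.

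**Theorem B.** It is decidable whether a given regular language is a 0L language, whether it is a T0L language, and whether it is generated with at most $m$ tables, for given $m$. The same holds if we require the system to be propagating, or allow a finite set of axioms, or both. When a system exists, one can be constructed.

**Theorem C.** Regularity is undecidable, and in fact $\Sigma^0_1$-complete, for propagating 0L systems, for propagating DT0L systems, and for the sets of sentential forms of linear grammars. It is also undecidable whether a propagating 0L system generates a context-free language.

### The method

Berstel, Boasson and Fagnot [3, Theorem 3.1] observed that a splicing system with initial set $I$ generates $R$ exactly when $R=I\cup P(R)$, where $P(R)$ is the set of words obtained by splicing two nonempty words of $R$. The reason is that splicing increases length, so this equation has only one solution. For regular $R$, the equation can be checked with automata. They also try finitely many candidate sets of rules to decide whether $R$ has a finite alphabetic splicing system [3, Remark 3.5].

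For 0L systems the solution is not unique. With $\sigma(a)=\{\varepsilon,a\}$ and $I=\{a\}$, both $\{\varepsilon,a\}$ and $a^*$ satisfy $R=I\cup\sigma(R)$.

We restore uniqueness in two steps. First we replace a language by the family of its partial erasures. On these families no step decreases length. Then we summarize all sequences of length-preserving steps by a finite set of letter substitutions. The resulting equation gives Theorem A, and it reduces Theorem B to a limitedness problem. The lower bounds use separate constructions.

## 2. Notation

A *substitution* $\varphi$ assigns to each letter $a$ a language $\varphi(a)$, possibly empty. It extends to words by $\varphi(\varepsilon)=\{\varepsilon\}$ and $\varphi(uv)=\varphi(u)\varphi(v)$, and to languages by union. It is *regular* if every $\varphi(a)$ is regular. Composition is written $(\psi\varphi)(u)=\psi(\varphi(u))$.

For a finite set $T$ of substitutions on $\Sigma$, put
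$$T(K)=\bigcup_{\sigma\in T}\sigma(K),\qquad T^*(I)=\bigcup_{n\ge0}T^n(I).$$

We write $K^{\le k}$ for the set of words of $K$ of length at most $k$. Likewise $\varphi^{\le k}(a)=\varphi(a)^{\le k}$ and $T^{\le k}=\{\sigma^{\le k}:\sigma\in T\}$.

## 3. A fixed-point test

Fix a finite set $T$ of substitutions on $\Sigma$.

### 3.1. Partial erasures

For $E\subseteq\Sigma$, let $d_E$ be the substitution with $d_E(a)=\{a,\varepsilon\}$ for $a\in E$, and $d_E(a)=\{a\}$ otherwise. For a substitution $\sigma$, define
$$E^\sigma=\{a\in\Sigma:\varepsilon\in d_E(\sigma(a))\},\qquad \sigma_E(a)=d_E(\sigma(a))\setminus\{\varepsilon\}.$$

**Lemma 1.** $d_E\,\sigma=\sigma_E\,d_{E^\sigma}$.

*Proof.* Both sides are substitutions, so it suffices to compare them on a letter $a$. Both give $\sigma_E(a)\cup\{\varepsilon\}$ if $a\in E^\sigma$, and $\sigma_E(a)$ otherwise. ∎

Tracking the letters that will later disappear is the classical way to remove erasing rules from L systems with nonterminals [17]. Here we also apply the erasures to the candidate language $R$. This supplies a candidate for every auxiliary language in the construction.

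A *configuration* is a pair $(E,u)$ with $E\subseteq\Sigma$ and $u\in\Sigma^*$. Its length is $|u|$. For a set $X$ of configurations, put $X_E=\{u:(E,u)\in X\}$. The *lift* of a language $K$ is
$$[K]=\{(E,u):E\subseteq\Sigma,\ u\in d_E(K)\}.$$
Lifting commutes with unions, and $[K]_\emptyset=K$.

Define a directed graph on configurations, with an edge
$$(E^\sigma,u)\longrightarrow(E,v)\qquad\text{whenever }\sigma\in T,\ E\subseteq\Sigma,\ v\in\sigma_E(u).$$
By Lemma 1, the set of successors of $[K]$ is $[T(K)]$. Consequently,
$$[T^*(I)]\text{ is the set of configurations reachable from }[I].\tag{1}$$

No $\sigma_E(a)$ contains $\varepsilon$, so no edge decreases length. Call an edge *neutral* if it preserves length, and *growing* otherwise. Let $N(X)$ be the set of configurations reachable from $X$ by zero or more neutral edges. Let $P(X)$ be the set of endpoints of growing edges that start in $X$.

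**Proposition 2.** For arbitrary languages $I,R\subseteq\Sigma^*$, we have $T^*(I)=R$ if and only if
$$[R]=N\big([I]\cup P([R])\big).\tag{2}$$

*Proof.* Put $\Phi(X)=N([I]\cup P(X))$ and $L=T^*(I)$. By (1), $\Phi([L])\subseteq[L]$. A path starting in $[I]$ either has only neutral edges, or has a last growing edge, which starts in $[L]$. Hence $[L]\subseteq\Phi([L])$, and $[L]$ is a fixed point of $\Phi$.

The configurations of length $n$ in $\Phi(X)$ depend only on the configurations of length less than $n$ in $X$. By induction on length, $\Phi$ has at most one fixed point. So (2) is equivalent to $[R]=[L]$, which is equivalent to $R=L$. ∎

### 3.2. Computing the right-hand side

Assume now that $I$, $R$ and all members of $T$ are regular. Split $\sigma_E$ according to length:
$$\sigma_{E,1}(a)=\sigma_E(a)\cap\Sigma,\qquad \sigma_{E,2}(a)=\sigma_E(a)\setminus\Sigma.$$
The neutral edges are those with $v\in\sigma_{E,1}(u)$. For $u=a_1\cdots a_n$, the growing edges are those with
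$$v\in\sigma_{E,i_1}(a_1)\cdots\sigma_{E,i_n}(a_n),$$
where $i_1,\dots,i_n\in\{1,2\}$ and some $i_j$ equals $2$.

A *letter substitution* is a substitution $\lambda$ with $\lambda(a)\subseteq\Sigma$ for all $a$. Let $\Lambda$ be the least set of triples that contains $(E,\mathrm{id},E)$ for every $E\subseteq\Sigma$ and satisfies
$$(F,\lambda,E^\sigma)\in\Lambda\ \Longrightarrow\ (F,\sigma_{E,1}\lambda,E)\in\Lambda\qquad(\sigma\in T,\ E\subseteq\Sigma).$$
All middle components are letter substitutions. Thus $|\Lambda|\le2^{s^2+2s}$, where $s=|\Sigma|$, and $\Lambda$ is computable in exponential time. Induction on the number of neutral edges, and on the construction of $\Lambda$, gives
$$N(X)_E=\bigcup_{(F,\lambda,E)\in\Lambda}\lambda(X_F).\tag{3}$$

For each $t=(F,\lambda,E)\in\Lambda$, introduce a new letter $z_t$ and new letters $(t,\sigma,a,i)$, for $\sigma\in T$, $a\in\Sigma$ and $i\in\{1,2\}$. Define a regular substitution $\varphi$ by
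$$\varphi(z_t)=\lambda(d_F(I)),\qquad \varphi(t,\sigma,a,i)=\lambda(\sigma_{F,i}(a)).$$
Let $W_E$ contain the following words, for all $t=(F,\lambda,E)\in\Lambda$ and $\sigma\in T$:

- the one-letter word $z_t$;
- the words $(t,\sigma,a_1,i_1)\cdots(t,\sigma,a_n,i_n)$ such that $a_1\cdots a_n\in d_{F^\sigma}(R)$ and some $i_j$ equals $2$.

The language $W_E$ is effectively regular.

We also need truncated versions. Let $[I]^{\le k}$ consist of the configurations of $[I]$ of length at most $k$. Define $P_k$ like $P$, but using only the growing edges with $v\in(\sigma_E)^{\le k}(u)$.

**Lemma 3.** For all $E\subseteq\Sigma$ and $k\ge1$,
$$N\big([I]\cup P([R])\big)_E=\varphi(W_E),\qquad N\big([I]^{\le k}\cup P_k([R])\big)_E=\varphi^{\le k}(W_E).$$

*Proof.* Fix $t=(F,\lambda,E)\in\Lambda$. The word $z_t$ contributes $\lambda([I]_F)$ to $\varphi(W_E)$. By the description of growing edges, the other words with index $t$ contribute $\lambda(P([R])_F)$. So (3) gives the first equality. The second follows in the same way, because $\lambda(K^{\le k})=\lambda(K)^{\le k}$ for every letter substitution $\lambda$ and language $K$. ∎

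## 4. Equivalence: proof of Theorem A

### 4.1. The algorithm

By Proposition 2 and Lemma 3,
$$T^*(I)=R\iff d_E(R)=\varphi(W_E)\ \text{ for every }E\subseteq\Sigma.$$
Each $t\in\Lambda$ contributes to $\varphi(W_E)$ a language with an NFA of polynomial size. We therefore have exponentially many equivalence tests between NFAs of at most exponential size, all constructible in exponential time. NFA equivalence is in PSPACE, so exponential space suffices.

### 4.2. Hardness

We reduce from exponential corridor tiling, which is EXPSPACE-complete (see [7]). An instance consists of a finite set $D$ of tiles, relations $H,V\subseteq D^2$, two distinguished tiles, and $n\ge1$ in unary. It asks for a finite nonempty array of tiles with $2^n$ columns such that horizontal neighbours are in $H$, vertical neighbours are in $V$, and the first and last entries are the distinguished tiles.

We select a column by a global relabelling of letters, in the spirit of the lower bounds for parameterized regular expressions [2].

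Let $\Omega=D\cup(\{1,\dots,n\}\times\{0,1\}^2)$. A *block* is a word
$$(1,\alpha_1,\beta_1)\cdots(n,\alpha_n,\beta_n)\,t\qquad(t\in D).$$
It has *address* $\alpha$, *mask* $\beta$ and tile $t$. A word is *well formed* if it is a nonempty sequence of blocks such that:

1. the addresses, read in binary, run through $0,1,\dots,2^n-1$ a whole number of times;
2. the array so described satisfies $H$ and has the correct first and last tiles;
3. the bitwise sum $\alpha\oplus\beta$ is the same in all blocks.

Let $K\subseteq\Omega^*$ consist of the words that are not well formed, together with the words that contain a factor $BuB'$ of the following kind. Here $B,B'$ are blocks of mask zero whose pair of tiles is not in $V$, and $u$ is a sequence of blocks of nonzero mask.

The language $K$ has an NFA of polynomial size. The NFA guesses one of the following: a format error, a wrong first or last block, an incorrectly incremented address bit, a violation of $H$, an index $i$ at which $\alpha_i\oplus\beta_i$ varies, or a factor $BuB'$.

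Let $\pi_i$ be the permutation of $\Omega$ that flips the last bit of each letter $(i,\cdot,\cdot)$. Let $\Pi$ be the group generated by $\pi_1,\dots,\pi_n$. It preserves well-formedness.

If $w$ is well formed and $\pi\in\Pi$, the blocks of mask zero in $\pi(w)$ form exactly one column. Every column arises from some $\pi$. Hence a well-formed $w$ belongs to $\Pi(K)$ exactly when its array violates $V$. It follows that $\Pi(K)=\Omega^*$ if and only if there is no tiling.

Take an NFA for $K$ with state set $Q$, initial state $q_0$ and no $\varepsilon$-transitions. Let $K_q$ be the set of words leading from $q_0$ to $q$. We define a propagating DT0L system over $\Omega\cup Q\cup\{S,\bot,\#\}$ with axiom $S$. Each of the following maps is a separate table, and fixes all letters not mentioned:

- $S\mapsto q_0$;
- $S\mapsto\bot$;
- $\bot\mapsto a\bot$, for each $a\in\Omega$;
- $q\mapsto aq'$, for each transition $(q,a,q')$;
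- $q\mapsto\#$, for each final state $q$;
- for each $i$, the map that acts as $\pi_i$ on $\Omega$ and sends every state to $\bot$.

The generated language is
$$\{S\}\ \cup\ \Omega^*\bot\ \cup\ \bigcup_{q\in Q}K_q\,q\ \cup\ \Pi(K)\#.$$
Indeed, this set is closed under the tables, and each of its words is derivable. Let $R$ be the same union with $\Omega^*\#$ as its last term. Then $R$ has an NFA of polynomial size, and the system generates $R$ exactly when there is no tiling. Since EXPSPACE is closed under complement, Theorem A follows. ∎

## 5. 0L-ness: proof of Theorem B

There are infinitely many candidate tables and axioms. We enlarge the tables to regular substitutions from a finite list. We then decide whether finite parts of these substitutions suffice, and finally whether one axiom suffices.

### 5.1. When finite parts suffice

A *desert automaton* is an NFA in which some transitions are marked. The weight of a path is the length of its longest subpath without a marked transition. The weight of an accepted word is the least weight of a path accepting it. We use the following published result.

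**Theorem (Bala [1], Kirsten [14]).** It is decidable whether the weights of the words accepted by a given desert automaton are bounded.

The next lemma is essentially the application for which these automata were introduced.

**Lemma 4.** Given a regular language $W$ and a regular substitution $\varphi$, it is decidable whether $\varphi^{\le k}(W)=\varphi(W)$ for some $k$.

*Proof.* Let $E=\{z:\varepsilon\in\varphi(z)\}$. Replace $W$ by $d_E(W)$ and remove $\varepsilon$ from every $\varphi(z)$. This changes neither $\varphi(W)$ nor any $\varphi^{\le k}(W)$.

Each $\varphi(z)$ now has an NFA without $\varepsilon$-transitions, with one initial state that has no incoming transitions, and one different final state that has no outgoing transitions. Take an NFA for $W$ without $\varepsilon$-transitions. Replace each transition $(p,z,q)$ by a fresh copy of the NFA for $\varphi(z)$, identifying its initial state with $p$ and its final state with $q$. Mark the transitions that enter the final state of a copy.

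This desert automaton accepts $\varphi(W)$. For $k\ge1$, a word has weight less than $k$ exactly when it lies in $\varphi^{\le k}(W)$. Apply the theorem. ∎

**Proposition 5.** Let $R$ be regular, and let $T$ be a finite set of regular substitutions with $T(R)\subseteq R$. It is decidable whether there is a $k$ such that
$$(T^{\le k})^*(R^{\le k})=R.\tag{4}$$
If there is, one can be computed.

*Proof.* The left side of (4) increases with $k$ and is contained in $R$. So if (4) holds for some $k$, it holds for all larger $k$.

Let $N$, $P$ and $P_k$ refer to $T$, and put
$$Y_k=N\big([R]^{\le k}\cup P_k([R])\big).$$
Since $T(R)\subseteq R$, the set $[R]$ is closed under edges. Thus the $Y_k$ form an increasing sequence of subsets of $[R]$.

*Claim. Equation (4) holds for some $k$ if and only if $Y_j=[R]$ for some $j$.*

Fix $j\ge1$. For all sufficiently large $k$, and all $E,\sigma,a$, we have
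$$d_E(\sigma(a))^{\le j}\subseteq d_E(\sigma^{\le k}(a))\subseteq d_E(\sigma(a))^{\le k},\qquad [R]^{\le j}\subseteq[R^{\le k}]\subseteq[R]^{\le k}.\tag{5}$$
In each chain, the first inclusion needs only one preimage for each of finitely many words. The second holds because erasing never increases length.

Since $j\ge1$, the sets $d_E(\sigma^{\le k}(a))$ and $d_E(\sigma(a))$ have the same words of length $0$ and $1$. Hence replacing $\sigma$ by $\sigma^{\le k}$ changes neither $E^\sigma$ nor $\sigma_{E,1}$. In particular, $T^{\le k}$ and $T$ have the same neutral edges.

Let $X_k$ be the right side of (2), formed with the substitutions $T^{\le k}$ and the initial set $R^{\le k}$. By (5) and the preceding paragraph,
$$Y_j\subseteq X_k\subseteq Y_k\subseteq[R]\qquad\text{for all sufficiently large }k.$$
By Proposition 2, equation (4) is equivalent to $X_k=[R]$. So $Y_j=[R]$ implies (4) for large $k$. Conversely, (4) for large $k$ implies $Y_k=[R]$. This proves the claim.

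Now apply Lemma 3 with $I=R$. As $[R]$ is closed under edges, it gives $\varphi(W_E)=[R]_E$ and $\varphi^{\le k}(W_E)=(Y_k)_E$. Lemma 4 decides, for each $E$, whether these two languages agree for some $k$. There are finitely many sets $E$ and the $Y_k$ increase, so this decides the condition in the claim.

If the answer is positive, test (4) for $k=1,2,\dots$ by Theorem A until it holds. ∎

### 5.2. Ancestors

For a word $f$, put $\mathrm{Anc}_T(f)=\{w\in\Sigma^*:f\in T^*(\{w\})\}$. The following finite-monoid argument is standard; compare [9].

**Lemma 6.** If $T$ is a finite set of regular substitutions, then $\mathrm{Anc}_T(f)$ is effectively regular.

*Proof.* Choose a morphism $\nu$ from $\Sigma^*$ to a finite monoid $M$ with $\nu^{-1}(\nu(f))=\{f\}$. For a substitution $\tau$, the map $\theta_\tau(w)=\nu(\tau(w))$ is a morphism into the monoid of subsets of $M$. There are only finitely many such morphisms.

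For $\sigma\in T$ we have $\theta_{\tau\sigma}(a)=\bigcup_{u\in\sigma(a)}\theta_\tau(u)$. This is computable from $\theta_\tau$ and $\sigma$, because the image of a regular language in a finite monoid is computable. Starting from $\theta_{\mathrm{id}}$, we can therefore compute the finite set of all $\theta_\tau$, where $\tau$ ranges over compositions of members of $T$. Then $\mathrm{Anc}_T(f)$ is the finite union of the regular languages $\{w:\nu(f)\in\theta_\tau(w)\}$. ∎

### 5.3. The algorithm

The case $R\subseteq\{\varepsilon\}$ is trivial. Otherwise, let $\Sigma$ be the set of letters occurring in $R$. In any T0L system generating $R$, all images are nonempty, so $\sigma(a)\subseteq\Sigma^*$ for $a\in\Sigma$. We may therefore restrict attention to systems over $\Sigma$.

Compute a morphism $\mu$ from $\Sigma^*$ to a finite monoid that recognizes both $R$ and $\{\varepsilon\}$. Call a substitution $\sigma$ *admissible* if every $\sigma(a)$ is a nonempty union of $\mu$-classes and $\sigma(R)\subseteq R$. There are finitely many admissible substitutions. They are regular and can be listed.

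For each nonempty set $T$ of at most $m$ admissible substitutions, perform two tests.

1. Decide whether (4) holds for some $k$. If so, compute such a $k$.
2. For this $k$, decide whether
$$R\ \cap\bigcap_{f\in R^{\le k}}\mathrm{Anc}_T(f)\neq\emptyset.$$

The tests are effective by Proposition 5 and Lemma 6. We show that some $T$ passes both if and only if $R$ is generated by a T0L system with at most $m$ tables.

Suppose $R=U^*(\{w\})$, where $U$ is a set of at most $m$ tables. For $\sigma\in U$, put $\bar\sigma(a)=\mu^{-1}(\mu(\sigma(a)))$. Then $\mu(\bar\sigma(u))=\mu(\sigma(u))$ for every word $u$. Since $\sigma(R)\subseteq R$ and $\mu$ recognizes $R$, the substitution $\bar\sigma$ is admissible.

Let $T=\{\bar\sigma:\sigma\in U\}$. For large $k$ we have $w\in R^{\le k}$ and $\sigma(a)\subseteq\bar\sigma^{\le k}(a)$ for all $\sigma$ and $a$. So $T$ passes Test 1. It passes Test 2, whichever $k$ is computed, because $w$ is a $T$-ancestor of every word of $R$.

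Conversely, suppose $T$ passes both tests, and let $w$ belong to the intersection in Test 2. For each of the finitely many $f\in R^{\le k}$, fix a derivation of $f$ from $w$. Choose $\ell\ge k$ so large that these derivations use only replacement words of length at most $\ell$, and that $\sigma^{\le\ell}(a)\ne\emptyset$ for all $\sigma\in T$ and $a\in\Sigma$. Then
$$R=(T^{\le k})^*(R^{\le k})\subseteq(T^{\le\ell})^*(\{w\})\subseteq R.$$
Thus the tables $T^{\le\ell}$ and the axiom $w$ generate $R$. A suitable $\ell$ can be found by search, using Theorem A.

The variants follow from the same argument.

- For 0L systems, take $m=1$. For arbitrary T0L systems, try all nonempty sets of admissible substitutions.
- For finite sets of axioms, omit Test 2 and use $R^{\le k}$ as the set of axioms.
- For propagating systems, use only admissible substitutions whose images avoid $\varepsilon$. Passing from $\sigma$ to $\bar\sigma$ preserves this property, since $\mu$ recognizes $\{\varepsilon\}$.

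This proves Theorem B. ∎

## 6. Regularity: proof of Theorem C

Regularity is in $\Sigma^0_1$: enumerate all finite automata and test each by Theorem A.

For hardness we use the *infinite Post correspondence problem*. An instance is a pair of nonerasing morphisms $g,h:\Delta^*\to\Gamma^*$. A solution is an infinite word $\xi\in\Delta^\omega$ with $g(\xi)=h(\xi)$. The existence of a solution is undecidable (Ruohonen [18]) and $\Pi^0_1$-complete (Finkel [8]).

Encoding a morphism by a linear grammar is classical; compare [19]. The difficulty is that all intermediate words belong to the language, and these normally form a nonregular set. We add rules that return from the error state to the checking states. When there is no solution, all but finitely many intermediate words are then absorbed into a regular set.

### 6.1. Bad pairs

Two words are *comparable* if one is a prefix of the other. Call $(x,y)\in\Delta^*\times\Gamma^*$ *bad* if $y$ is incomparable with $g(x)$ or with $h(x)$. If $(x,y)$ is bad, so is every pair $(xx',yy')$.

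**Lemma 7.** Suppose there is no solution. Then:

(a) the pairs $(x,g(x))$ and $(x,h(x))$ are bad for all but finitely many $x$;

(b) the set of bad pairs is a finite union of Cartesian products of regular languages.

*Proof.* The words $x$ for which $g(x)$ and $h(x)$ are comparable form a prefix-closed set. If it were infinite, König's lemma would give a solution, as $g$ and $h$ are nonerasing. So there is $n_0\ge1$ such that $g(x)$ and $h(x)$ are incomparable whenever $|x|\ge n_0$. This proves (a).

Let $\ell=n_0\cdot\max\{|g(a)|,|h(a)|:a\in\Delta\}$. Let $x'$ and $y'$ be the prefixes of $x$ and $y$ of lengths $\min(|x|,\ell)$ and $\min(|y|,\ell)$. We claim that $(x,y)$ is bad exactly when $(x',y')$ is.

- If $|x|<n_0$, then $x'=x$ and $|g(x)|,|h(x)|\le\ell$. Only the first $\ell$ letters of $y$ matter.
- If $|y|<\ell$, then $y'=y$. Only the first $\ell$ letters of $g(x)$ and $h(x)$ matter, and these are the same for $x'$.
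- Otherwise, let $x_0$ be the prefix of $x$ of length $n_0$. The words $g(x_0)$ and $h(x_0)$ are incomparable and no longer than $y'$, so $y'$ cannot be comparable with both. Hence $(x_0,y')$ is bad, and so are $(x',y')$ and $(x,y)$.

There are finitely many truncations, and the words with a given truncation form a regular language. This proves (b). ∎

### 6.2. The reduction

Assume that $\Delta$ and $\Gamma$ are disjoint, and write $\widetilde y$ for the reversal of $y$. Take new letters $S,A,B,Z$. Consider the following rules, where $a\in\Delta$, $b\in\Gamma$ and $v\in\Gamma^*$:
$$\begin{aligned}
&S\to A\mid B,\\
&A\to aA\,\widetilde{g(a)},\qquad A\to aZ\widetilde v\quad\text{if }|v|\le|g(a)|\text{ and }v\text{ is incomparable with }g(a),\\
&B\to aB\,\widetilde{h(a)},\qquad B\to aZ\widetilde v\quad\text{if }|v|\le|h(a)|\text{ and }v\text{ is incomparable with }h(a),\\
&Z\to aZ\mid Zb\mid A\mid B.
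\end{aligned}$$
Add the identity rule for every letter. With axiom $S$, this is a propagating 0L system $G_0$.

Every derived word contains exactly one occurrence of a letter from $\{S,A,B,Z\}$. So $L(G_0)$ is also the set of sentential forms of the displayed linear grammar. It is also generated by the propagating DT0L system that has one table for each displayed rule, fixing all other letters.

For a letter $X$, put $\mathrm{Bad}_X=\{xX\widetilde y:(x,y)\text{ is bad}\}$. Let
$$L_0=\mathrm{Bad}_A\cup\mathrm{Bad}_B\cup\mathrm{Bad}_Z\cup\{xA\,\widetilde{g(x)}:x\in\Delta^*\}\cup\{xB\,\widetilde{h(x)}:x\in\Delta^*\}.$$

**Lemma 8.** $L(G_0)=\{S\}\cup L_0$.

*Proof.* A rule applied to $xX\widetilde y$ can only extend $x$ and $y$ on the right, so it preserves badness. A non-identity rule applied to $xA\,\widetilde{g(x)}$ gives either $xaA\,\widetilde{g(xa)}$ or $xaZ\,\widetilde{g(x)v}$, and the pair $(xa,g(x)v)$ is bad. The same holds for $B$ and $h$. Hence $\{S\}\cup L_0$ is closed under the rules.

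Conversely, all words $xA\,\widetilde{g(x)}$ and $xB\,\widetilde{h(x)}$ are derivable. Let $(x,y)$ be bad, say with $y$ incomparable with $g(x)$. Locating the first mismatch gives factorizations $x=x_1ax_2$ and $y=g(x_1)vy_2$, where $|v|\le|g(a)|$ and $v$ is incomparable with $g(a)$.

Derive $x_1A\,\widetilde{g(x_1)}$ and apply $A\to aZ\widetilde v$. The rules for $Z$ then append $x_2$ and $y_2$, producing $xZ\widetilde y$. Finally, $Z$ can be replaced by $A$ or $B$. ∎

If there is no solution, $L_0$ is regular by Lemma 7.

Suppose $\xi$ is a solution, and let $\xi_i$ be its prefix of length $i$. All words $g(\xi_i)$ and $h(\xi_i)$ are prefixes of one infinite word, so no pair $(\xi_i,g(\xi_j))$ is bad. As $g$ is nonerasing, Lemma 8 gives
$$\xi_iA\,\widetilde{g(\xi_j)}\in L(G_0)\iff i=j.$$
By the Myhill–Nerode theorem, $L(G_0)$ is not regular.

Thus $L(G_0)$ is regular exactly when there is no solution. This proves the three $\Sigma^0_1$-completeness statements.

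### 6.3. Context-freeness

We need an elementary pumping fact.

**Lemma 9.** Let $L$ be context-free and let $c$ be a letter. There is a constant $p$ with the following property. If $z\ne\varepsilon$ and $c^mz\in L$ for exactly one $m\ge0$, then $m\le p|z|$.

*Proof.* Take a grammar for $L\setminus\{\varepsilon\}$ in Chomsky normal form, with $r$ nonterminals. In a parse tree of $c^mz$, follow the path from the root to the first letter of $z$. Call a binary node on this path *left* or *right*, according to the side of its child off the path. There are at most $|z|-1$ right nodes.

Among $r+1$ consecutive left nodes, two would have the same label $X$. This would give $X\Rightarrow^+c^jX$ with $j\ge1$, and hence $c^{m+j}z\in L$. So there are at most $r|z|$ left nodes.

The subtrees hanging to the left of the path together yield $c^m$. No nonterminal repeats along a branch of such a subtree, since pumping would again change only $m$. Each therefore has at most $2^r$ leaves, and $m\le r2^r|z|$. ∎

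Obtain $G_1$ from $G_0$ by adding letters $C,c,e$, replacing $S\to A\mid B$ by $S\to eA\mid eB\mid cC$, and adding the rules
$$e\to e\mid ee\mid c,\qquad c\to cc,\qquad Z\to C,\qquad C\to aC\,\widetilde{g(a)}\quad(a\in\Delta).$$
The letters $c$ and $C$ have no identity rule. Then $G_1$ is a propagating 0L system, and
$$L(G_1)=\{S\}\ \cup\ \{c,e\}^+(L_0\cup\mathrm{Bad}_C)\ \cup\ \{c^{2^{|x|}}xC\,\widetilde{g(x)}:x\in\Delta^*\}.\tag{6}$$

To check (6), note that its right side is closed under the rules, as in Lemma 8. The last set is derived from $cC$. Now let $u\in\{c,e\}^+$ and $z\in L_0\cup\mathrm{Bad}_C$. To derive $uz$, first derive $e^{|u|}A$ or $e^{|u|}B$. Then derive $z$ from $A$ or $B$ in at least one step, keeping the prefix $e^{|u|}$ fixed until the last step, which changes it into $u$.

If there is no solution, Lemma 7 shows that the middle set in (6) is regular and contains all but finitely many words of the last set. So $L(G_1)$ is regular.

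If $\xi$ is a solution, put $z_n=\xi_nC\,\widetilde{g(\xi_n)}$. The pair $(\xi_n,g(\xi_n))$ is not bad, so $c^mz_n\in L(G_1)$ exactly when $m=2^n$. Since $|z_n|=O(n)$, Lemma 9 shows that $L(G_1)$ is not context-free. This completes the proof of Theorem C. ∎

**Corollary 10.** No computable function bounds the size of the minimal automaton of a regular 0L language in terms of the size of a system generating it.

*Proof.* Such a bound, together with Theorem A, would decide regularity. ∎

## 7. Remaining questions

The lower bound in Theorem A uses several tables, so it does not determine the exact complexity for one table. Theorem B does not decide whether a regular language is a DT0L language, because passing from $\sigma$ to $\bar\sigma$ destroys determinism.
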